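\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inte}{\operatorname{int}}

\title[A local tube formula for planar self-similar sets]{A local tube formula for planar self-similar sets, with applications to Minkowski measurability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lapidus conjectured that a self-similar fractal is Minkowski measurable exactly when it is nonlattice. This is proved for planar sets satisfying the convex open set condition, with no restriction on the rotations, the translations, or the number of ways in which neighbouring pieces meet. The proof rests on a tube formula, valid on short intervals of radii, whose nonpolynomial terms have completely monotone third derivatives. It shows that in the lattice case the periodic factor in the area of the $\eps$-neighbourhood is never smooth. Consequently, infinitely many nonreal complex dimensions occur.
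\end{abstract}

\maketitle

\section{Introduction}

In \cite[Conj.~3]{La}, Lapidus proposed that the oscillations in the geometry of a self-similar set are decided by the arithmetic of its scaling ratios. We first recall the notions involved.

Let $S_1,\dots,S_N$ be contracting similarities of $\R^2$, with attractor $K$. The system satisfies the \emph{open set condition} if some nonempty open set contains its images under the $S_i$ and these images are disjoint. It satisfies the \emph{convex open set condition}, or \emph{tileset condition}, if the open set can be taken convex. Write $K_\eps$ for the $\eps$-neighbourhood of $K$, $|K_\eps|$ for its area, and $D$ for the dimension of $K$. Then $K$ is \emph{Minkowski measurable} if $\eps^{D-2}|K_\eps|$ has a positive finite limit as $\eps\to0^+$.

Under the open set condition, Gatzouras \cite{Ga} established the following.
\begin{enumerate}
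\item In the \emph{nonlattice case}, when the ratios are not all powers of one number, $K$ is Minkowski measurable.
\item In the \emph{lattice case}, when the ratios generate the group $r^{\mathbb Z}$ with $0<r<1$, the limit
\begin{equation}\label{F}
F(\eps):=\lim_{\nu\to\infty}r^{\nu D}\,|(r^{-\nu}K)_\eps|=G(\eps)\,\eps^{2-D}
\end{equation}
exists for every $\eps>0$. The function $G$ is positive, and $G(r\eps)=G(\eps)$.
\end{enumerate}
What remains of the conjecture is that $G$ is not constant.

On the line this is known; see \cite{Fa,LvF} and, for the general statement, \cite{KW}. In higher dimensions it was proved in \cite{DKORU} under the tileset condition, for sets which contain the boundary of their convex hull and whose generators have polynomial inner tube formulas; see also \cite{LPW}. Kombrink, Pearse and Winter \cite{KPW} weakened these assumptions to the `pluriphase' condition, which asks for a piecewise polynomial tube formula in a generating region. Beyond this, Freiberg and Lippold \cite{FL1,FL2} have treated certain Cantor dusts and $n$-flake dusts. In \cite{FL2} they do so by finding a radius at which the area is not $C^2$.

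Our aim is to dispense with all assumptions on the tube formula. Our computation of the area resembles that of Lapidus and Pearse \cite{LP} for the Koch snowflake. They cut the neighbourhood into rectangles and wedges, which have polynomial area, and correct the result by small curved `trianglets', which do not. The pieces of each kind are then counted by self-similarity. We find a decomposition of this sort for a general set, and obtain the following.

\begin{theorem}\label{preview}
Let $K\subset\R^2$ be the attractor of a lattice system satisfying the convex open set condition. Suppose that $D<2$ and that $K$ is not contained in a line. Then $G$ is not of class $C^\infty$. In particular, $K$ is not Minkowski measurable.
\end{theorem}

With $\mathbf p=2\pi/\log(1/r)$, the Fourier expansion of $G$ reads
\begin{equation}\label{fourier}
F(\eps)\sim\sum_{n\in\mathbb Z}\varphi_n\,\eps^{2-D-in\mathbf p}.
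\end{equation}
As in \cite{LP}, the numbers $D+in\mathbf p$ are regarded as possible complex dimensions of $K$. Such a number actually occurs when $\varphi_n\ne0$.

\begin{corollary}\label{cor}
A planar self-similar set with the convex open set condition, of dimension less than $2$ and not contained in a line, is Minkowski measurable if and only if its system is nonlattice. In the lattice case, infinitely many of the complex dimensions $D+in\mathbf p$ occur.
\end{corollary}

\begin{remark}
The theorem covers, for instance, carpets formed from nonoverlapping squares placed in arbitrary positions, and sets whose convex hull has infinitely many sides. In such examples the pieces may meet in infinitely many relative positions, and the radii at which the neighbourhood changes shape may be dense. Moreover, the second derivative of the area jumps up when a hole closes and down when two corners merge, so singularities may cancel. We therefore do not look for a singular radius. Instead, we show that at a \emph{typical} radius the derivatives of a smooth $F$ would have to satisfy incompatible inequalities.
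\end{remark}

The remainder of the paper proves Thm.~\ref{preview}, which is restated more precisely as Thm.~\ref{main}. In \S\ref{sides} we describe the convex hulls of the pieces of $K$. In \S\ref{counting} we show that, if $F$ is smooth, a disc can touch $K$ in only subexponentially many ways. In \S\ref{area} we use this count to obtain the local tube formula, and in \S\ref{results} we draw the conclusions. One part of the count, which concerns two Cantor-like sets sliding along a line, is postponed to \S\ref{faults}.

\section{The sides of the pieces}\label{sides}

From now on $K$ is as in Thm.~\ref{preview}, with diameter $1$ and convex hull $P$. The letters $c,C$ denote positive constants depending on the system. `Polynomially many' means $O(n^C)$.

For a word $w$, the set $K_w=S_wK$ is a \emph{piece}, of diameter $r_w$, and the $K_{wi}$ are its \emph{children}. It has \emph{level} $n$ if $r_w\le r^n$ and no proper prefix of $w$ has this property. The convex hull of a piece $A$ is written $P_A$. Two pieces are \emph{incomparable} if neither word is a prefix of the other. Their hulls then have disjoint interiors, since the convex open set contains $\inte P$.

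A \emph{side} of $A$ is a maximal nondegenerate segment $e\subset\partial P_A$. Its \emph{face} is $A\cap e$, its \emph{gaps} are the components of $e\setminus A$, and it is \emph{full} if it has no gaps. A point is \emph{$\tau$-flat} if it is the midpoint of a segment of length $2\tau$ contained in a face of some piece. An open disc missing $K$ is \emph{empty}, and the points of $K$ on its boundary are its \emph{feet}. The \emph{normal} at a foot is the unit vector pointing to the centre. We use the same terms for a single piece and for the magnified sets $Z=r^{-\nu}K$.

Three elementary facts will be used repeatedly.
\begin{itemize}
\item[(P1)] If $z\in P_A$ and $\rho\le\operatorname{diam}A$, then $P_A\cap B(z,\rho)$ contains a disc of radius $c\rho$. Hence the width of a piece is comparable to its diameter. If $z$ is the midpoint of a segment of length $2\rho$ in $\partial P_A$, then $P_A$ contains a half-disc of radius $c\rho$ centred at $z$. If that segment also lies in a side of a larger piece $A_0\supset A$, then $A_0\cap B(z,c\rho)\subset A$.
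\item[(P2)] There are $\asymp r^{-nD}$ pieces of level $n$, and a disc of radius $r^n$ meets the hulls of boundedly many.
\item[(P3)] For some $\gamma>0$, only $O(r^{-n(D-\gamma)})$ pieces of level $n$ lie within $O(r^n)$ of $\partial P$.
\end{itemize}
To see (P3), note first that $K\not\subset\partial P$. Otherwise $K$, being uncountable, would contain a point where $\partial P$ has a tangent, and the small pieces at that point would be too thin for (P1). So $S_vP\subset\inte P$ for some word $v$. The pieces in (P3) have words avoiding $v$ among their first $cn-O(1)$ letters, and the sum of $r_w^D$ over such words is exponentially small.

The first two parts of the next lemma are essentially due to Tetenov and Davydkin \cite{TD}.

\begin{lemma}\label{hull}
\begin{enumerate}
\item[(i)] The extreme points of $P$ lie in polynomially many pieces of level $n$.
\item[(ii)] There are finitely many \emph{primary} sides of $K$ such that every side of a piece $A$ is the image of one of them under some $S_w$, with $K_w$ a sub-piece of $A$.
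\item[(iii)] Every gap is the image under some $S_w$ of one of finitely many gaps. The midpoint of a gap $I$ of $A$ is at distance at least $c|I|$ from $A$. A side $e$ which is not full has a gap of length at least $c|e|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h_i$ be the support function of $P_i=S_iP$. For $i\ne j$, the set of directions $\{h_i>h_j\}$ is an arc. Indeed, it is the union, over $p$ in the connected set $\inte P_i$, of the nonempty open arcs $\{u:\langle p,u\rangle>h_j(u)\}$.

(i) Let $i(u)$ be the least index maximizing $h_i(u)$. It is constant on the arcs of a finite partition of the circle. Repeating this choice inside $K_{i(u)}$ gives a word $w(u)$ of length $n$ such that $K_{w(u)}$ meets the support line of $P$ with normal $u$. The orthogonal part of $S_i$ acts on angles by $\phi\mapsto\pm\phi+\alpha_i$, so words of length at most $n$ have polynomially many orthogonal parts. Hence $w(u)$ takes polynomially many values. The corresponding pieces contain all exposed points, and therefore all extreme points.

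(ii) Call a side of $K$ primary if it lies in no $P_i$. Then one endpoint lies in some $P_j$, and the other in $P_i\setminus P_j$ for some $i$. At the normal of the side we have $h_i=h_j$, while tilting the normal towards the second endpoint gives $h_i>h_j$. So the normal is an end of one of our arcs, and there are finitely many primary sides. Any other side is the image under some $S_i$ of a longer side, and this descent must stop.

(iii) By (P1), a gap of a primary side $e$ is either a gap of a child or one of the finitely many components of $e\setminus\bigcup P_i$. This gives the first assertion. The others follow from it, from (ii) and from (P1).
\end{proof}

Let $\alpha_1,\dots,\alpha_R$ be a list consisting of the angles $\alpha_i$ above, the directions of the primary sides, and $\pi$. Put
\[
\Theta_n=\Big\{\sum n_i\alpha_i:\ n_i\in\mathbb Z,\ |n_i|\le Cn\Big\}.
\]
By (ii), all sides of length at least $r^n$ have their directions, and their mutual angles, in $\Theta_n$. This set has polynomially many elements.

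\begin{lemma}\label{halfplane}
There is $c_0\in(0,\frac12)$ with the following property for all small $\tau$. Let $a\in Z$ be a $\tau$-flat foot of an empty disc of radius at least $1$. Then $Z\cap B(a,c_0\tau)$ lies in the closed half-plane which is bounded by the tangent at $a$ and does not contain the disc.
\end{lemma}

\begin{proof}
The flat segment, which lies in a face of a piece $A$, is tangent to the disc. Let $H$ be the closed half-plane containing the disc. For small $t$, no piece of diameter $\asymp t$ lies in $H\cap B(a,2t)$, since it would have width $O(t^2)$. Hence $P_A$ is on the other side of the tangent, where it contains a half-disc of radius $c\tau$. A point of $Z\cap B(a,c_0\tau)$ in $\inte H$ would belong to a piece of diameter $\asymp c_0\tau$ incomparable with $A$. That piece would lie in $H$, which we have just excluded.
\end{proof}

\begin{lemma}\label{thin}
There is $s<1$ with the following property. Let $A$ be a piece of $Z$ of diameter at most $h=O(1)$, let $0<\tau<h$, and let $u$ be a unit vector. Consider the feet of discs of radius at least $1$ missing $A$ which have normal within $\tau$ of $u$ and are not $\tau$-flat in $A$. They are covered by $O((h/\tau)^s)$ discs of radius $\tau$.
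\end{lemma}

\begin{proof}
Let $E(u)$ be the intersection of $K$ with its support line of normal $u$, and $\partial E(u)$ its boundary within that line. This boundary has length zero. Indeed, near a density point the boundedly many pieces of level $j$ would cover most of an interval of length $r^j$, so one of them would have a side of length at least $cr^j$ on the line. Whether full or not, that side contains an interval of length $cr^j$ missing $\partial E(u)$, by Lemma~\ref{hull}(iii). This is impossible at a density point.

Let $X(u,\kappa)$ be the set of feet of empty discs for $K$, of radius at least $1/\kappa$, which have normal within $\kappa$ of $u$ and are not $\kappa$-flat. As $\kappa\to0$, these sets accumulate only on $E(u)$. They do not accumulate at an interior point of $E(u)$, because a nearby foot must lie on the segment there, or the disc would cross it. So they accumulate only on $\partial E(u)$. By (P2), for suitable $m$ and $\kappa$ the pieces of level $m$ meeting $X(u,2\kappa)$ have total diameter at most $\frac12$.

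By compactness of the circle, there are $\kappa$, $m_0$ and $s<1$ such that every $X(u,\kappa)$ is covered by pieces $K_w$ of level between $1$ and $m_0$ with $\sum r_w^s\le1$. Starting from the sub-pieces of $A$ of diameter at most $\kappa$, apply this covering repeatedly until the diameters fall below $\tau/\kappa$. The final pieces have diameter $\asymp\tau$, and the sum of the $s$th powers of their diameters is $O(h^s)$.
\end{proof}

\section{Counting the configurations}\label{counting}

\subsection{Excluding necks}
A \emph{neck} is a closed disc in $\inte P$ which meets $K$ exactly in the two ends of a diameter. The next proof is Kneser's argument \cite{Kn}, with the loss in his inequality retained.

\begin{lemma}\label{neck}
If $K$ has a neck, then $F$ is not $C^2$.
\end{lemma}

\begin{proof}
Let $d=\dist(\cdot,Z)$ and $\lambda>1$. Let $Y$ be the set of points $y$ having a nearest point $a\in Z$ such that $\Phi(y)=a+\lambda(y-a)$ satisfies $d(\Phi(y))=\lambda d(y)$. If $x,x'$ have nearest points $a,a'$, then $\langle x-x',a-a'\rangle\ge0$. It follows that $\Phi$ is $\lambda$-Lipschitz on $Y$. It maps $Y\cap\{\alpha<d\le\beta\}$ onto $\{\lambda\alpha<d\le\lambda\beta\}$, so
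\begin{equation}\label{kneser}
|Z_\beta|-|Z_\alpha|-\lambda^{-2}\big(|Z_{\lambda\beta}|-|Z_{\lambda\alpha}|\big)\ge\big|\{\alpha<d\le\beta\}\setminus Y\big|.
\end{equation}

Suppose that the neck has radius $\rho$. Each word with $r_w=r^\nu$ gives a copy of it in $Z$, and by (P2) there are at least $cr^{-\nu D}$ such words for infinitely many $\nu$. In coordinates in which a copy has feet $(0,\pm\rho)$, we have $d(y)=\rho-|y_2|+o(|y|)$, uniformly over the copies.

Fix $M$, and take $\alpha=\rho-3t$, $\beta=\rho+t$ and $\lambda=1+10t/\rho$, with $t$ small. If $|y_1|\le Mt$ and $|y_2|\le t$, then $\rho-2t<d(y)\le\beta$. Also $y\notin Y$, since $d\le\rho+o(t)$ within $O(t)$ of $y$. Multiplying \eqref{kneser} by $r^{\nu D}$ and passing to the limit gives
\[
F(\beta)-F(\alpha)-\lambda^{-2}\big(F(\lambda\beta)-F(\lambda\alpha)\big)\ge cMt^2
\]
for small $t$. If $F$ were $C^2$, the left side would be $O(t^2)$ independently of $M$.
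\end{proof}

\emph{In the rest of \S\ref{counting}, and in \S\ref{area} and \S\ref{faults}, we assume that $K$ has no neck.}

\subsection{Finding the shape of a channel}
Let $A,B$ be incomparable pieces, $\ell$ a line separating their hulls, and $\rho>0$. The points of $\ell$ within $\rho$ of both hulls form an interval $J$. Let $J^\circ$ consist of its points at distance at least $M\rho$ from its ends, where $M$ is a large constant. Call $z\in\ell$ \emph{narrow} if it lies on a segment $[a,b]$ of length at most $\rho$ with $a\in A$ and $b\in B$. Call it \emph{wide} if $\dist(z,A)>5\rho$ or $\dist(z,B)>5\rho$.

\begin{lemma}\label{channel}
\begin{enumerate}
\item[(i)] If $z\in J^\circ$, then $B(z,2\rho)\subset\inte P$ and $K\cap B(z,2\rho)\subset A\cup B$.
\item[(ii)] If a narrow point lies between wide points $z_0,z_1\in J^\circ$, then $A\cap B$ meets $[z_0,z_1]$.
\end{enumerate}
\end{lemma}

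\begin{proof}
(i) Each hull contains points within $\rho$ of the two points of $\ell$ at distance $M\rho$ from $z$. By (P1) and convexity, $P_A\cup P_B$ contains every point of $B(z,cM\rho)$ at distance at least $\rho$ from $\ell$. This gives the first assertion. A point of $K\cap B(z,2\rho)$ outside $A\cup B$ would lie in a piece of diameter $\asymp M\rho$, contained in $B(z,cM\rho)$ and incomparable with $A$ and $B$. This piece would have width at most $2\rho$, contrary to (P1) when $M$ is large.

(ii) Take a shortest segment $[a,b]$ from $A$ to $B$ among those meeting $[z_0,z_1]$. Its length is at most $\rho$, so it meets $[z_0,z_1]$ at distance more than $4\rho$ from $z_0$ and $z_1$. If $a=b$, we are done. Otherwise, a further point of $A$ or $B$ in the closed disc with diameter $[a,b]$ would give a shorter admissible segment. By (i), this disc is then a neck.
\end{proof}

\begin{lemma}\label{walls}
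Let $\rho=r^n$. Given incomparable pieces $A,B$, one can list polynomially many discs of radius $\rho$ and polynomially many lines, uniformly in $A,B$, with the following property. Suppose that $a\in A$, $b\in B$, $|a-b|\le\rho$, and the open segment $(a,b)$ misses $A\cup B$. Then one of the following holds:
\begin{enumerate}
\item[(i)] $[a,b]$ meets $P_A\cap P_B$;
\item[(ii)] $a$ lies in a listed disc;
\item[(iii)] $a$ is $\rho$-flat in $A$, and $b$ is $\rho$-flat in $B$, along listed lines.
\end{enumerate}
\end{lemma}

\begin{proof}
Assume that (i) fails, and take $z\in[a,b]\cap\ell$. This point is narrow. The set $J^\circ\setminus(P_A\cap P_B)$ has at most two components. By Lemma~\ref{channel}(ii), its narrow points lie in at most four intervals free of wide points.

Let $\Lambda$ be a large constant. List discs covering the $2\Lambda\rho$-neighbourhoods of the ends of these intervals and of $J$. We may now assume that $z$ lies in one of the intervals, $J_1$, at distance $t\ge\Lambda\rho$ from its ends.

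Choose a sub-piece $A'\ni a$ of $A$ with diameter $\asymp t$ and at most $t/2$. By (P2), only $O(n)$ pieces arise in this way. Using Lemma~\ref{hull}, list discs covering the $2\Lambda\rho$-neighbourhoods of the extreme points of their hulls, and list the lines of their sides of length at least $\rho$. If (ii) fails, then $[a,z]$ meets a side $e$ of $A'$ at a point $a'$ at distance at least $\Lambda\rho$ from the ends of $e$. Since $e$ lies on one side of $\ell$, all of $e$ is within $O(|e|/\Lambda)$ of $\ell$.

We claim that $e$ is full. If not, let $y$ be the midpoint of a gap of length at least $c|e|$. Its projection on $\ell$ belongs to $J_1$ and so is not wide. Hence some point of $A$ is within $O(|e|/\Lambda)$ of $y$, and by Lemma~\ref{hull}(iii) it is not in $A'$. It lies in a sub-piece of $A$, incomparable with $A'$, whose diameter is a small fixed multiple of $|e|$. By (P1), this sub-piece is confined between $e$ and $\ell$. For large $\Lambda$ this is impossible, which proves the claim.

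Thus $a'\in A$, so $a'$ is $a$ or $b$. Since (i) fails, $a'=a$. The same argument applies to $b$.
\end{proof}

\subsection{Counting the models}
Suppose that $P_i\cap P_{i'}$ is a nondegenerate segment of a line $\ell$, where $i\ne i'$. We call it a \emph{fault}. A \emph{facing pair} consists of sub-pieces of $K_i$ and of $K_{i'}$, of the same level, whose hulls meet in a nondegenerate segment. It is \emph{rough} if neither of its two sides on $\ell$ is full. When configurations of pieces are identified by an isometry, the isometry is always required to match the maps $S_w$, and hence the sub-pieces. The following is proved in \S\ref{faults}.

\begin{proposition}\label{fault}
Up to translation, there are $e^{o(n)}$ rough facing pairs of level $n$.
\end{proposition}

A \emph{model} of level $n$ is a triple $(Y_1,Y_2,Y_3)$ in which each $Y_j$ is a line or an isometric copy of a piece of level $n$.

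\begin{proposition}\label{models}
There is a family of $e^{o(n)}$ models of level $n$ with the following property. Let $a_1,a_2,a_3$ be feet of one empty disc, not necessarily distinct, at mutual distances at most $r^n$. Then there are a model in the family and an isometry $\varphi$, taking the feet into a fixed bounded set, such that each $\varphi^{-1}Y_j$ is either a piece of level $n$ containing $a_j$ or a line along which $a_j$ is $r^n$-flat.
\end{proposition}

\begin{proof}
Put $\rho=r^n$. Boundedly many models suffice when one piece of level $n$ contains all three feet. Otherwise, rescale a smallest piece containing them to $K$. There are at most $n$ possible scaling factors, so we may assume that no $K_i$ contains all the feet.

Choose feet $a\in K_i$ and $b\in K_{i'}\setminus K_i$, and a point $z\in[a,b]$ on a fixed line $\ell$ separating $P_i$ and $P_{i'}$. If $z\notin J^\circ$, the feet are within $O(\rho)$ of an end of $J$, and boundedly many models suffice by (P2). Otherwise all feet lie in $K_i\cup K_{i'}$, by Lemma~\ref{channel}(i). Call those in $K_i$ \emph{upper} and the others \emph{lower}. Let $I\subset\ell$ be the segment with centre $z$ and length $2M\rho$.

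We use the following observation. Suppose that bounded families $\mathcal A$ and $\mathcal B$ of sub-pieces of $K_i$ and $K_{i'}$, of level at most $n$, cover the upper and lower feet respectively. Suppose also that no $P_A\cap P_B$, with $A\in\mathcal A$ and $B\in\mathcal B$, contains $I$. Apply Lemma~\ref{walls} to every pair formed by an upper and a lower foot. Alternative (i) places the feet within $O(\rho)$ of an end of $P_A\cap P_B$. So either the feet are within $O(\rho)$ of one of polynomially many points, or all of them are flat along listed lines. Hence \emph{polynomially many models suffice for each translation class of $(\mathcal A,\mathcal B)$.}

This settles the case $I\not\subset P_i\cap P_{i'}$. In the remaining case, follow the facing pairs $(A^j,B^j)$ of levels $j=1,2,\dots$ whose sides both contain $I$. By (P1), they contain the upper and lower feet. Stop at the first pair which is not rough or has no successor. Its predecessor, if any, is rough, so Prop.~\ref{fault} leaves $e^{o(n)}$ possibilities up to translation. If it has no successor, apply the observation to its sub-pieces of level $j+1$.

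Otherwise one side is full, say that of $B=B^j$; the other case is symmetric. Then $I\subset B$. Not all feet lie in $B$, so some foot is strictly above $\ell$. A chord of an empty disc cannot cross $I$, so no foot is strictly below. Thus every lower foot is the point where the disc is tangent to $I$, and it can be modelled by the line $\ell$.

Let $A$ be a smallest sub-piece of $A^j$ whose side contains $I$, and $\mathcal A$ the family of its children. If the side of $A$ contains an end of the side of $B$, there are $O(n)$ choices of $A$ for given $(A^j,B)$, and we apply the observation to $(\mathcal A,\{B\})$. If not, the side of $B$ contains the side of $A$. For each of the polynomially many possible linear parts of $A$, fix one pair $(A_0,B_0)$ of this kind. The translation taking $A$ to $A_0$ takes the upper feet into $A_0$ and the lower foot into the full side of $B_0$. The open segments joining them still miss $A_0\cup B_0$. So the observation applies to the children of $A_0$ and to $B_0$, with $\ell$ kept as the model of the lower foot.
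\end{proof}

\section{Computing the area}\label{area}

We now work with $Z=r^{-\nu}K$, for large $\nu$, and with $d=\dist(\cdot,Z)$. The radius $\eps$ ranges over one period $[2,2/r]$. Fix an integer $k\ge3$, on which implied constants may depend. For small $\delta$, put
\[
\eta=\delta^{k+1},\qquad\mu=\delta^{1/4},\qquad\sigma=\delta^{1/100},\qquad H=\eta^{-1/\gamma}.
\]
The \emph{large pieces} of $Z$ are those of a fixed level with diameter $\asymp H$. A point is \emph{inner} if it lies in the hull of a large piece, at distance at least $100/r$ from the boundary of that hull. By (P3),
\begin{equation}\label{outer}
\big|\{y\in Z_{2/r}: y\text{ is within distance $1$ of a point which is not inner}\}\big|=O(\eta\,r^{-\nu D}).
\end{equation}

\subsection{Choosing the radius}
A \emph{scale} is a power $h$ of $r$ with $\eta\le h\le8/r^2$. Given a scale, we write $\tau=\sigma h$. Two feet are \emph{$h$-separated} if their distance lies in $[rh/4,h]$.

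By Lemma~\ref{hull}(i), there is a convex polygon $Q$ within Hausdorff distance $\eta^{33}$ of $P$ which has $\delta^{-o(1)}$ vertices, all in $K$. The \emph{small pieces} for the scale $h$ are those of a fixed level with diameter $\asymp\tau$ and less than $c_0\tau$. Each small piece $B$ carries a copy $Q_B$ of $Q$, whose vertices we call \emph{$h$-vertices}.

\begin{lemma}\label{good}
There are a sequence of values $\delta\to0$ and sets $\mathcal E_\delta$, independent of $\nu$ and with measure tending to $0$, such that the following holds for $\eps\in[2,2/r]\setminus\mathcal E_\delta$. For every empty disc with radius in $[\eps-\delta,\eps]$ and centre within distance $2$ of an inner point:
\begin{enumerate}
\item[(a)] each of two $h$-separated feet is $\tau$-flat or within $\eta^{31}$ of an $h$-vertex;
\item[(b)] any two feet subtend an angle at most $\pi-\mu$ at the centre;
\item[(c)] no three feet have mutual distances at least $\eta^5$ and diameter at least $\eta/2$.
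\end{enumerate}
\end{lemma}

\begin{proof}
All levels considered are $O(\log(1/\delta))$ relative to a large piece. Let $\Theta$ be the corresponding set of angles.

We first choose $\delta$ so that no element of $\Theta$ has absolute value in $[\delta/H,\mu]$. Take $E$ with $\delta/H\ge\delta^E$, and consider $\delta_l=\delta_0^{(8E)^l}$ for $0\le l\le R$. If each $\delta_l$ had an offending angle $x_l$, then $0<|x_{l+1}|\le\delta_0^{1/4}|x_l|$. However, the $R+1$ coefficient vectors in $\mathbb Z^R$ satisfy a nontrivial integer relation with coefficients $O(\log^R(1/\delta_0))$. For small $\delta_0$ these statements are incompatible, so one of the $\delta_l$ will do.

Apply Prop.~\ref{models} in the large pieces, at every scale. This gives $\delta^{-o(1)}$ models in all. A disc transported to its model misses all three members of the model. It therefore suffices, for each model, to exclude a set of radii whose $\delta$-neighbourhood has measure $O(\delta^c)$.

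(a) Consider a foot $a$ with an $h$-separated partner $b$ in the model. Suppose that $a$ is not $\tau$-flat, so that it is modelled by a piece $Y$. The polygons $Q_B$, $B\subset Y$, have $\delta^{-o(1)}$ side normals in all.

Suppose first that the normal $u$ at $a$ is within angle $\tau$ of one of these. By Lemma~\ref{thin}, the pairs $(a,u)$ in question fall into $\delta^{-o(1)}\sigma^{-s}$ classes of diameter $O(\tau)$. Let $(a,u)$ and $(a',u')$ lie in one class, with radii $\rho<\rho'$, and put $L=|b-a|$. We have $\langle b-a,u\rangle=L^2/2\rho$, and $\langle a'-a,u\rangle\le C\tau^2$ because $a'$ is outside the first disc. Since $b$ is outside the second disc,
\[
\frac{L^2}{2\rho}-CL\tau\le\langle b-a',u'\rangle\le\frac{|b-a'|^2}{2\rho'}\le\frac{L^2}{2\rho'}+CL\tau.
\]
Hence $\rho'-\rho=O(\sigma)$. We exclude all these radii, at a cost of $\delta^{-o(1)}\sigma^{1-s}$.

In the other case, take a small piece $B\subset Y$ containing $a$, and the vertex $v$ of $Q_B$ maximizing $\langle v,u\rangle$. Then $\langle v-y,u\rangle\ge|v-y|\sin\tau$ for all $y\in Q_B$. Since $v$ is outside the disc,
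\[
|v-a|\sin\tau-2\eta^{33}\le\langle v-a,u\rangle\le\tfrac12|v-a|^2\le\tfrac14\tau|v-a|.
\]
So $|v-a|\le\eta^{31}$, which proves (a).

We now attach \emph{sites} to each member of a model. A line is its own site. The sites of a piece are its $h$-vertices, together with those support lines of its small sub-pieces whose direction, in the frame of the piece, lies in $\Theta$. There are at most $\sigma^{-2}\delta^{-o(1)}$ sites. By the preceding argument and Lemma~\ref{halfplane}, a foot with an $h$-separated partner is either within $\eta^{31}$ of a point site or a point of tangency with a line site.

(b) Suppose that two feet subtend an angle greater than $\pi-\mu$. If one of their sites is a point, the radius is within $O(\mu)$ of half the distance between the sites. If both are lines, their angle is less than $\mu$, and hence less than $\delta/H$. The transported feet lie in a fixed disc of radius $O(H)$, in which the distance from one line to the other varies by $O(\delta)$. In both cases the radius is confined to an interval of length $O(\mu)$. The cost is $\sigma^{-4}\mu\,\delta^{-o(1)}$.

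(c) Choose $h$ so that the diameter of the three feet lies in $(rh/2,h/2]$. Each then has an $h$-separated partner. Let $f_j$ be the distance to the $j$th site, signed in the case of a line. The centre and radius solve the equations $f_j(x)-\rho=0$, $j=1,2,3$, up to $\eta^{31}$. The absolute value of the Jacobian is twice the area of the triangle spanned by the three unit gradients, so it is at least $c\eta^{15}$. The second derivatives are bounded. By the quantitative inverse function theorem, there is an exact nondegenerate solution within $O(\eta^{16})$. After squaring, the equations have degree at most $2$, so B\'ezout's theorem allows at most $8$ such solutions. The cost is $\sigma^{-6}\delta^{1-o(1)}$.
\end{proof}

Triangles spanned by feet of distinct empty discs have disjoint interiors. So, after adding a countable set to $\mathcal E_\delta$, we may assume that no empty disc of radius $\eps$ has three feet, for any $\nu$. Fix such an $\eps\notin\mathcal E_\delta$.

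\subsection{Finding the area of a `tip'}
A \emph{corner} is a point $x$ with $d(x)=\eps$ which has two feet $a,b$. Let $\theta=\theta_x$ be the angle they subtend and $\Delta_x$ the triangle $xab$. For $\eps-\delta\le\rho\le\eps$, the \emph{tip} at $x$ is
\[
T_x(\rho)=\Delta_x\cap\{d\ge\rho\}.
\]
The tips resemble the trianglets of \cite{LP}. For piecewise smooth curves, the corresponding corner terms are classical; see \cite{Ha}.

\begin{lemma}\label{tip}
Let $x$ be an inner corner. If $|a-b|<\eta$, then $|T_x(\rho)|=\frac12\theta(\eps-\rho)^2+O(\theta^3)$. Otherwise $|T_x(\rho)|=\Omega_x(\rho)+O(\eta^3)$, where $\psi_x:=-\Omega_x'''$ is one of the functions
\begin{equation}\label{psi}
0,\qquad\frac1\rho\Big(\frac q{\rho-q}\Big)^{3/2},\qquad\frac2\rho\Big(\frac{q^2}{\rho^2-q^2}\Big)^{3/2}.
\end{equation}
Here $q=\eps\sin^2(\theta/2)$ in the second case and $q=\eps\sin(\theta/2)$ in the third.
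\end{lemma}

\begin{proof}
A point $y\in\Delta_x$ which is nearer to $a$ than to $b$ satisfies $|y-a|^2\le\eps^2-\eps|y-x|\cos(\theta/2)$. By Lemma~\ref{good}(b), therefore,
\begin{equation}\label{near}
y\in\Delta_x,\quad\min(|y-a|,|y-b|)\ge\eps-\delta\quad\Longrightarrow\quad|y-x|=O(\delta/\mu).
\end{equation}
For such $y$ we have $\eps-|y-x|\le d(y)\le\eps-|y-x|+O(\theta^2)$, which gives the first assertion. Now let $|a-b|\ge\eta$, and choose the scale $h$ with $rh/2<|a-b|\le h/2$.

\emph{The ideal tip.} Replace $a$ by its tangent line if it is $\tau/2$-flat, and keep it as a point otherwise. Let $f_a$ be the distance to this object. Define $f_b$ likewise, and put $f=\min(f_a,f_b)$. Let $x_0(\rho)$ be the continuous solution of $f_a=f_b=\rho$ with $x_0(\eps)=x$. Let $g(\rho)$ be the tangent of half the angle between the two normals there. If $m$ of the two objects are points, then
\[
g=\text{const},\qquad g=\Big(\frac q{\rho-q}\Big)^{1/2},\qquad g=\frac q{(\rho^2-q^2)^{1/2}}
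\]
for $m=0,1,2$ respectively.

Since $\eps-q\ge c\mu^2\gg\delta$, we have $g(\rho)=(1+o(1))g(\eps)$ on $[\eps-\delta,\eps]$. Hence the distance between the two points of contact remains $(1+o(1))|a-b|$, and the sine of the angle between the normals remains at least $c\eta$. A point of tangency moves with speed $g$, so it travels a distance $O(\delta h/\mu)=o(\tau)$.

Put $\Omega_x(\rho)=|\Delta_x\cap\{f\ge\rho\}|$. Then $-\Omega_x'$ is the length of $\Delta_x\cap\{f=\rho\}$. A line contributes $\int_\rho^\eps g(t)\,dt$ to this length, and a point contributes $\rho\int_\rho^\eps g(t)t^{-1}dt$. Thus
\[
-\Omega_x'''=-2g'-mg/\rho=mg^3/\rho,
\]
which is \eqref{psi}.

\emph{Following the true corner.} If $a$ was replaced by a line, let $U_a$ be the closed disc about $a$ of radius $c_0\tau/4$. Otherwise let $U_a$ have radius $\lambda\in[4\eta^5,\eta^4]$, chosen so that no $h$-vertex lies within $3\eta^5$ of $\partial U_a$. This is possible because there are only $\delta^{-o(1)}$ such vertices within $\tau$ of $a$. Put $d_a=\dist(\cdot,Z\cap U_a)$, and define $U_b$ and $d_b$ likewise.

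On $B(x_0(\rho),\eta^2)$ we have $d_a=f_a+O(\eta^4)$, by Lemma~\ref{halfplane} in the case of a line. Also $\nabla d_a=\nabla f_a(x_0(\rho))+O(\eta^2)$ almost everywhere there. The same holds for $b$. So $(d_a,d_b)$ differs, by a map with Lipschitz constant $O(\eta^2)$, from a linear map whose inverse has norm $O(1/\eta)$. Consequently $d_a=d_b=\rho$ has a unique solution $x(\rho)$ in this disc. It is continuous in $\rho$, and
\[
x(\rho)=x_0(\rho)+O(\eta^3),\qquad x(\eps)=x.
\]

We claim that $d(x(\rho))=\rho$ throughout $[\eps-\delta,\eps]$. The set where this holds is closed and contains $\eps$, so we must show that it is open. At a point of this set, the disc $B(x(\rho),\rho)$ is empty and has $h$-separated feet $a'\in U_a$ and $b'\in U_b$. By Lemma~\ref{good}(c), any foot $y$ is within $\eta^5$ of one of them, say $a'$. We check that $y\in\inte U_a$.

This is clear if $a$ was replaced by a line. Suppose that it was not. If $y$ were $\tau$-flat, then by Lemma~\ref{halfplane} the segment $[x,a]$ would meet the flat segment within $O(\eta^4)$ of $y$. It could do so only at $a$, which would then be $\tau/2$-flat. So $y$ is not $\tau$-flat, and by Lemma~\ref{good}(a) it is within $\eta^{31}$ of an $h$-vertex. The choice of $\lambda$ now gives $y\in\inte U_a$.

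All feet thus lie in $\inte U_a\cup\inte U_b$. Hence $d=\min(d_a,d_b)$ near $x(\rho)$, which proves the claim.

\emph{Comparison.} We now know that $d(x_0(\rho))\ge\rho-O(\eta^3)$. Every point of $\Delta_x\cap\{f\ge\eps-\delta\}$ lies on a segment from some $x_0(\rho)$ to one of its points of contact, and $f$ decreases at unit speed along that segment. So $d\ge f-O(\eta^3)$ on this set. Conversely, by \eqref{near}, the projection of a point of $T_x(\eps-\delta)$ on either tangent line is within $O(\delta h/\mu)$ of the corresponding foot. Therefore $d\le f$ on $T_x(\eps-\delta)$. Since $\Omega_x'$ is bounded, $|T_x(\rho)|=\Omega_x(\rho)+O(\eta^3)$.
\end{proof}

\subsection{Adding up the pieces}
A segment joining a point of $\{d=\eps\}$ to one of its feet will be called a \emph{ray}. Rays do not cross, and no ray has an endpoint in the interior of a triangle $\Delta_x$. A ray entering that interior would have to cross $[x,a]$ or $[x,b]$, so none does. It follows also that the triangles have disjoint interiors. They lie in $Z_\eps$, so
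\begin{equation}\label{sines}
\sum_x\sin\theta_x\le Cr^{-\nu D},
\end{equation}
with $C$ independent of $k$ and $\delta$. Let $\mathcal X$ be the set of inner corners with $|a-b|\ge\eta$.

\begin{proposition}[Local tube formula]\label{tube}
There is a polynomial $\Pi$ of degree at most $2$ such that
\begin{equation}\label{tubeformula}
|Z_\rho|=\Pi(\rho)-\sum_{x\in\mathcal X}\Omega_x(\rho)+O(\eta\,r^{-\nu D}),\qquad\eps-\delta\le\rho\le\eps.
\end{equation}
\end{proposition}

\begin{proof}
We compute $|Z_\eps|-|Z_\rho|=|\{\rho\le d<\eps\}|$. Put $W=\{d\ge\eps\}$. A ray $[x,a]$ is a normal segment of $W$ with reach at least $\eps$, since $B(a,\eps)$ misses $W$.

We use the Steiner formula for closed sets \cite[Thm.~2.1]{HLW}, in the following form. For a bounded Borel family of normal segments of a closed planar set, all of reach at least $\eps$, the area swept out by their initial parts of length $t<\eps$ is a polynomial in $t$ of degree at most $2$. Hence the rays from points with a single foot contribute a polynomial in $\eps-\rho$. These are the rectangles and wedges of the decomposition.

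The tips at inner corners are given by Lemma~\ref{tip}. By \eqref{sines}, $\mathcal X$ has $O(\eta^{-1}r^{-\nu D})$ elements, and the errors from all the tips add up to $O(\eta^2r^{-\nu D})$.

In view of \eqref{outer}, it remains to consider a point $y$ with $\eps-\delta\le d(y)<\eps$ whose unit neighbourhood is inner. We must show that it lies on a ray or in the triangle of an inner corner. Let $y'$ maximize $\min(d,\eps)-\frac{\mu}{10}|\cdot-y|$. Then $|y'-y|\le10\delta/\mu$ and $d(y')\ge d(y)$. Suppose that $d(y')<\eps$. By Lemma~\ref{good}(b),(c), the feet of $y'$ lie in an arc of angle at most $\pi-\mu/2$. So $d$ increases in some direction at rate at least $\sin(\mu/4)>\mu/10$, contrary to maximality.

Thus a nearest point $x\in W$ to $y$ satisfies $|x-y|\le10\delta/\mu$. The vector $y-x$ lies in the convex cone spanned by the directions from $x$ to its feet; otherwise some direction at $x$ would increase $d$ and decrease the distance to $y$. Since $\delta/\mu\ll\mu$, the point $y$ lies on the ray of $x$ or in $\Delta_x$.
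\end{proof}

\section{Main results}\label{results}

The following is the precise form of Thm.~\ref{preview}. Together with the nonlattice result of \cite{Ga}, it also gives Cor.~\ref{cor}.

\begin{theorem}\label{main}
Let $K$ be as in Thm.~\ref{preview}. If $K$ has a neck, then $G$ is not $C^2$. In every case $G$ is not $C^\infty$, and there is $C$ such that the coefficients in \eqref{fourier} satisfy $|\varphi_n|\ge|n|^{-C}$ for infinitely many $n$.
\end{theorem}

\begin{proof}
The first assertion is Lemma~\ref{neck}. By \eqref{kneser}, $F$ is locally Lipschitz, so the assertion about $\varphi_n$ follows once we know that $G$ is not smooth. Suppose then that $F$ is $C^\infty$. There are no necks, and \S\ref{area} applies.

Each function in \eqref{psi} is zero or a positive multiple of a product of negative powers of $\rho$, $\rho-q$ and $\rho+q$. By Leibniz's rule,
\begin{equation}\label{leibniz}
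(-1)^j\psi_x^{(j)}(\eps)\ge\frac{j!}{(\eps-q)^j}\,\psi_x(\eps)\ge0.
\end{equation}
Also, since $\eps-q\ge c\mu^2$, each $\psi_x^{(j)}$ varies by a factor $1+O(\delta^{1/2})$ on $[\eps-\delta,\eps]$.

For $0\le j\le k-3$, take the difference of order $j+3$ and step $\delta/k$ in \eqref{tubeformula}. The polynomial disappears, and the error $\eta=\delta^{k+1}$ is negligible compared with $\delta^{j+3}$. By \eqref{F} and the smoothness of $F$,
\begin{equation}\label{moments}
\limsup_{\nu\to\infty}\Big|\,r^{\nu D}\sum_{x\in\mathcal X}(-1)^j\psi_x^{(j)}(\eps)-(-1)^jF^{(j+3)}(\eps)\Big|=o(1)
\end{equation}
as $\delta\to0$ along our sequence, uniformly in $\eps\notin\mathcal E_\delta$.

Fix $\theta_0\in(0,1)$. Since $\psi_x(\eps)\le\tan^3(\theta_x/2)$, the corners with $\theta_x\le\theta_0$ contribute at most $C\theta_0^2$ to \eqref{moments} when $j=0$, by \eqref{sines}. Every other corner with $\psi_x\neq0$ has $q\ge q_0:=2\sin^2(\theta_0/2)$. Combine \eqref{leibniz} and \eqref{moments}, and let $\delta\to0$. As the measure of $\mathcal E_\delta$ tends to $0$ and $k$ is arbitrary, we obtain
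\begin{equation}\label{key}
(-1)^jF^{(j+3)}(\eps)\ge\frac{j!}{(\eps-q_0)^j}\,\max\big(F'''(\eps)-C\theta_0^2,\,0\big)
\end{equation}
for all $j\ge0$ and all $\eps\in[2,2/r]$.

Since $F(r\eps)=r^{2-D}F(\eps)$, it follows that $F'''$ is completely monotone on all of $(0,\infty)$. By Bernstein's theorem it extends holomorphically to the right half-plane, so its Taylor series at $\eps$ has radius of convergence at least $\eps$. If $F'''(\eps)>0$, however, then \eqref{key} with $\theta_0$ small shows that this radius is at most $\eps-q_0$. Hence $F'''\equiv0$. The scaling relation and $0<D<2$ now force $D=1$.

By a theorem of Mattila \cite{Ma}, a self-similar set of dimension $1$ with the open set condition either lies in a line or meets every $C^1$ curve in a set of length zero. Our $K$ has finite length, and a continuum of finite length is rectifiable. So $K$ is totally disconnected. Take two nearby points of $K\cap\inte P$, and a small relatively clopen set $X\subset K$ containing just one of them. A closest pair of points of $X$ and $K\setminus X$ is then the diameter of a neck. This contradiction completes the proof.
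\end{proof}

\begin{remark}
The theorem does not say which $\varphi_n$ are nonzero. Its mechanism is that every tip formed at a point of $K$ has a branch point at some $\rho=q>0$. These branch points cannot cancel, since the functions \eqref{psi} all have the same sign, as do their derivatives of each order.
\end{remark}

\begin{remark}
We have not settled the conjecture under the open set condition alone, nor in dimension three or more. Convexity is used to make two pieces approach each other only along a separating line. Without it, straight sides of different pieces may overlap by arbitrarily small depths, and we do not know whether Prop.~\ref{models} remains true.
\end{remark}

\section{The Cantor-like sets along a fault}\label{faults}

It remains to prove Prop.~\ref{fault}. We show that exponentially many relative positions would allow one side of the fault to be moved along the other in small steps, until a neck appears. The idea of adding up many small displacements comes from Fraser, Henderson, Olson and Robinson \cite{FHOR}. Blocks of rapidly increasing lengths, arranged so as to act disjointly at a common scale, are used in \cite{OA} to compute the dimension of self-similar measures. We use no result of either paper.

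Identify $\ell$ with $\R$. Put $J_0=P_i\cap P_{i'}$, $E_1=K_i\cap\ell$ and $E_2=K_{i'}\cap\ell$. An \emph{opening} of $E_1$ or $E_2$ is a component of its complement in the interior of $J_0$.

\begin{lemma}\label{forbidden}
There is $c_1>0$ such that openings $I_1$ of $E_1$ and $I_2$ of $E_2$ never satisfy $0<|I_1\cap I_2|\le c_1\min(|I_1|,|I_2|)$.
\end{lemma}

\begin{proof}
All but at most two openings of each set are gaps. So the midpoints of $I_1$ and $I_2$ are at distances at least $c|I_1|$ and $c|I_2|$ from $K_i$ and $K_{i'}$ respectively. Take $\rho=|I_1\cap I_2|$. For small $c_1$, both midpoints are wide and lie in $J^\circ$, and the ends of $I_1\cap I_2$ are narrow points between them. As $K_i\cap K_{i'}$ misses $I_1\cup I_2$, this contradicts Lemma~\ref{channel}(ii).
\end{proof}

Let $A\subset K_i$ be a piece of level $j$ with a side on $\ell$, and $x_A$ the left end of that side. The \emph{window} of $A$ is the set of points of $\ell$ within $r^j$ of the side. The \emph{state} of $A$ consists of $r^{-j}$ times its linear part, together with the part of $E_1$ in its window, translated by $-x_A$ and scaled by $r^{-j}$. States of sub-pieces of $K_{i'}$ are defined in the same way.

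There are finitely many states. Indeed, by the descent in Lemma~\ref{hull}(ii), only finitely many sides of $K$ are ever mapped into $\ell$, so there are finitely many normalized linear parts. A window meets boundedly many pieces of level $j$. The gaps between consecutive ones have lengths in a finite union of sets $\lambda r^{\mathbb Z}$, and these lengths are at least $cr^j$. This leaves finitely many patterns.

Consider a pair $(A,B)$ of level $j$, with sides on $\ell$ and not necessarily facing. Its \emph{offset} is $x_B-x_A$. Windows of descendants lie in the windows of their ancestors. Hence the state of the pair determines the states of its descendant pairs, and also the changes in offset, in units of $r^j$. Given two states of pairs, let $\mathcal D$ be the finite set of normalized changes in offset which lead from the first to the second in $m$ levels.

We distinguish two cases. In \emph{Case I}, neither $E_1$ nor $E_2$ contains an interval. In \emph{Case II}, at least one does.

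Let $q$ be a positive integer, $b=r^q$, and $\kappa>0$. Say that $U\in\mathcal D$ has a \emph{right switch} at the integer $p$ if $U'-U\in(b^{p+1},b^p]$ for some $U'\in\mathcal D$. A \emph{left switch} is defined in the same way with $U-U'$. An integer $p$ with $qp\ge(1+\kappa)m$ is a \emph{mark} of $U$ if $U$ has a switch at $p$ in Case I, or switches of both kinds at $p$ in Case II.

\begin{lemma}\label{marks}
Given $\beta>0$, one can choose $q$ and $\kappa$ so that the following holds for large $m$, with $C_q=\lceil2/b\rceil$. An interval of length $2r^m$ contains at most $e^{\beta m}C_q^{\,t}$ elements of $\mathcal D$ with at most $t$ marks.
\end{lemma}

\begin{proof}
Let $p_0$ be the least integer with $qp_0\ge(1+\kappa)m$. Cut the interval into $O(r^{-\kappa m}/b)$ parts of length $b^{p_0}$. For small $\kappa$ there are at most $e^{\beta m/2}$ parts, and we count within one of them.

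\emph{Case I.} In a subset of $\mathcal D$ of diameter $x>0$, every element has a switch of size between $x/2$ and $x$. Cut the subset into $C_q$ parts of diameter at most $bx/2$, and repeat. Successive cuts produce distinct marks. So an element with at most $t$ marks is isolated after at most $t$ cuts, and there are at most $C_q^{\,t}$ such elements.

\emph{Case II.} Here $r$ is algebraic. Indeed, some side on $\ell$ is full, as are all its descendants, and a full side is tiled by the sides of its children. The lengths of these finitely many sides of $K$ form a fixed vector of a matrix $M(r)$, where $M(x)$ has integer polynomial entries and $M(0)=0$. Thus $r$ is a root of the nonzero polynomial $\det(\mathrm{Id}-M(x))$.

Let $\lambda_1,\dots,\lambda_v$ be the normalized changes in offset over a single level. Each element of $\mathcal D-\mathcal D$ has the form $\sum_e\lambda_ef_e(r)$, where the $f_e$ are integer polynomials of degree at most $m$ with bounded coefficients. By Cramer's rule, any $v+1$ such numbers satisfy a nontrivial linear relation whose coefficients are zero or, up to sign, minors formed from the values $f_e(r)$. By Liouville's inequality, the nonzero minors have absolute values between $e^{-Cm}$ and $e^{Cm}$. So there cannot be $v+1$ nonzero differences with successive ratios greater than $e^{3Cm}$. It follows that switches occur at only $Cm/q+C$ values of $p$ altogether.

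Suppose that $U$ is known to lie in an interval $I$ of length $b^p$. If $U$ has no right switch at $p$, it lies at most $b^{p+1}$ below $\max(\mathcal D\cap I)$. If it has no left switch, it lies at most $b^{p+1}$ above $\min(\mathcal D\cap I)$. If it has both, we specify one of $C_q$ subintervals of length $b^{p+1}$. At values of $p$ where no switch occurs at all, the first alternative holds automatically. The number of elements with at most $t$ marks is therefore at most $3^{Cm/q+C}C_q^{\,t}$. Now take $q$ large.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{fault}]
Suppose that the proposition fails. At each level, only boundedly many facing pairs have a window not contained in the interior of $J_0$. Passing to the first ancestor whose windows are both so contained therefore costs a factor $O(n)$. Hence, for some $\beta>0$ and arbitrarily large $n$, one such ancestor has rough facing descendants, $n$ levels down, with at least $e^{4\beta n}$ different values of (state, offset). We rescale and count levels from this ancestor. Choose $q$ and $\kappa$ as in Lemma~\ref{marks}.

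\emph{Finding many marks.} Let $m$ be a large multiple of $q$. Cut the chain of pairs leading to a descendant into blocks of $m$ levels. Each block has a change in offset, and hence marks. A facing pair of level $j$ has offset at most $r^j$ in absolute value. So, given the previous blocks, the normalized change in offset lies in a known interval of length $2r^m$.

By Lemma~\ref{marks}, the number of final values reached by chains with at most $\omega n$ marks in total is at most
\[
C(m)\,C^{n/m}\,2^{\omega n+n/m}\,e^{\beta n}\,C_q^{\,\omega n}.
\]
The first three factors account for the last incomplete block, the intermediate states, and the distribution of marks among the blocks. Fix $\omega>0$ small, independently of $m$. Then this number is at most $e^{3\beta n}$ for each large $m$, once $n$ is large enough.

A mark $p$ of a block starting at level $j$ is said to have \emph{depth} $j+qp$. The depth lies between $j+(1+\kappa)m$ and $j+\Lambda(m)$, for some finite $\Lambda(m)$, since there are finitely many sets $\mathcal D$ for each $m$. Let $L$ be large, and choose block lengths $m_1<\dots<m_L$ with $\kappa m_{l+1}>\Lambda(m_l)$. Then distinct blocks with marks of the same depth are disjoint, even when their lengths differ.

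For large $n$ we have $Le^{3\beta n}<e^{4\beta n}$, so some chain has more than $\omega n$ marks for each of the $L$ block lengths. The number of its marks of depth greater than $n$ is bounded independently of $n$. Hence some depth $z\le n$ is shared by at least $\omega L/2$ disjoint blocks.

\emph{Sliding.} Let $q'$ be a large constant, chosen before $L$, and arrange that $\kappa m_1>q'$. Let $(A,B)$ be the pair of our chain at level $j=z-q'$. It is rough, being an ancestor of a rough pair, and all the selected blocks end before level $j$.

Carrying out a switch replaces a block by another with the same initial and final states. Switches in disjoint blocks can therefore be carried out one after another. This produces actual pairs of pieces of level $j$ with the same state as $(A,B)$. Their offsets move monotonically, in steps of at most $r^{j+q'}$, through a total distance of at least $\frac14\omega L\,r^{j+q'+q}$. For large $L$ this exceeds $10r^j$. In Case I the motion is available in at least one direction, and in Case II it is available in both.

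In Case II, choose a gap $I_1$ in the side of $A$ and a gap $I_2$ in the side of $B$, both of length at least $cr^j$.

In Case I, suppose that the offsets can be increased; the other direction is symmetric. The sets $E_1,E_2$ are nowhere dense and there are finitely many states. So there is an opening $I_1$ of $E_1$ lying to the right of the side of $A$, and an opening $I_2$ of $E_2$ lying to the left of the side of $B$, each having length at least $cr^j$ inside the corresponding window. Since the two sides overlap, $I_2$ initially lies to the left of $I_1$.

In either case, the parts of $I_1$ and $I_2$ inside the windows are recorded in the states, and so are reproduced in every switched pair. For one of these pairs, the right end of $I_2$ exceeds the left end of $I_1$ by an amount in $(0,r^{j+q'}]$. All the windows lie in the interior of $J_0$. For large $q'$, this contradicts Lemma~\ref{forbidden}.
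\end{proof}

\end{document}
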